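\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}

\begin{document}

\title{Sutured hierarchies, Dehn surgery and the JSJ graph of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Gordon and Hu proved that when the JSJ graph of a knot exterior is not a rooted interval, each rational surgery along a non-cabling slope has left-orderable fundamental group and is not an $L$-space. We give a simpler proof, which uses no foliations, universal circles or slope detection theorems. The left-order comes from one elementary gluing lemma, applied first along a sutured hierarchy and then along the companion tori. The $L$-space statement is deduced directly from the gluing theorem for a single torus.
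\end{abstract}

\maketitle

\section{Introduction}

For a closed, connected, orientable, irreducible $3$-manifold, write $LO$ for the property of having a non-trivial left-orderable fundamental group, and $NLS$ for that of not being a Heegaard Floer $L$-space. According to the $L$-space conjecture, each is equivalent to the existence of a co-oriented taut foliation (\cite{BGW}, \cite{Ju15}).

Knots lie in $S^3$ unless we say otherwise. The exterior of $K$ is written $X(K)$ and its $r$-surgery $K(r)$. Our subject is the following theorem of Boyer, Gordon and Hu \cite{BGH2}.

\begin{customthm}{\ref{thm: main}}
Let $K$ be a knot, and let $T_1, T_2$ be disjoint essential tori in $X(K)$ such that $T_1 \cup T_2 \cup \partial X(K)$ bounds a connected submanifold. Then $K(r)$ is $LO$ and $NLS$ for every $r \in \bQ$, the cabling slope being excluded if $K$ is a cable knot.
\end{customthm}

The theorem applies to every rational surgery on a composite knot, so it contains Krcatovich's theorem that $L$-space knots are prime \cite{Kr}. It also constrains JSJ graphs. See Corollaries \ref{cor: composite} and \ref{cor: jsj}.

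Most of the weight of the proof in \cite{BGH2} is carried by two results of \cite{BGH1}. The first says that the meridian of a non-trivial knot is $LO$-detected and $NLS$-detected. Its $LO$ part is obtained by studying Thurston's universal circle for a finite depth foliation of the exterior. The second is a gluing theorem for detected multislopes, which builds on \cite{BG}, \cite{BC} and \cite{HRW}. We use neither result. The action that we need from a knot group is the following one, and we construct it by hand.

\begin{customthm}{\ref{thm: action}}
The group of a non-trivial knot acts on a countable linearly ordered set so that the meridian fixes a point whose orbit under the longitude is cofinal.
\end{customthm}

The statement is essentially contained in \cite[Theorems 1.3 and 1.5]{BGH1}; the contribution here is the proof. It rests on one observation. Two actions on ordered sets can be glued along a surface as soon as they share a cofinal invariant subset whose cuts have \emph{cyclic} stabilisers (Lemma \ref{lemma: gluing}). The reason is that a generator of such a stabiliser can only raise a point, lower it, or fix it. Ends of free groups have cyclic stabilisers, so the lemma applies at each stage of a sutured hierarchy, and this gives Theorem \ref{thm: action}. A meridian generates a cyclic group, so the lemma also applies along $T_1$ and $T_2$, and this gives the $LO$ half of Theorem \ref{thm: main}.

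The gain in the $NLS$ half is smaller. Like \cite{BGH2}, and like the alternative route through \cite{BM} and \cite{Be} pointed out there, we rely on the $L$-space gluing theorem of Hanselman, Rasmussen and Watson. Applying it twice gives a companion knot with $L$-space surgeries of both signs, which is impossible. Multislopes, twisted $I$-bundles and Berge's results on braids are not needed.

Several ideas are borrowed. Lemma \ref{lemma: gluing} is modelled on the amalgamation theorem of Bludov and Glass \cite{BG}, which has a circular version due to Clay and Ghaswala \cite{CG}, though our proof invokes neither. Climbing a hierarchy without building its foliation is Juh\'asz's strategy in sutured Floer homology \cite{Ju08}. The compatibility condition of \S\ref{subsec: marked} resembles the one imposed on cusp orders of taut triangulations in \cite{FSS}. The passage from the circle to the line follows \cite{BGH1}, and the use of the homological dependence of the two companion meridians comes from \cite{BGH2}.

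\subsection*{Organisation of the paper}
Section \ref{sec: prelim} fixes terminology and states the background theorems. Section \ref{sec: coverings} proves the gluing lemma and Theorem \ref{thm: action}. Theorem \ref{thm: main} and its corollaries are proved in Section \ref{sec: surgery}.

\section{Preliminaries}
\label{sec: prelim}

\subsection{Conventions on orders}
An \emph{ordered set} is a non-empty countable set with either a linear or a circular order. Actions and embeddings preserve the order. A \emph{cut} of a linearly ordered set is a partition into a non-empty initial segment and a non-empty final segment. A \emph{cut} of a circularly ordered set is a linear order inducing the circular one. In both cases we can enlarge the set by inserting a linearly ordered set at each member of a countable family of cuts.

A subset $Z$ of a linearly ordered set $\Omega$ is \emph{cofinal} if every point of $\Omega$ lies strictly between two points of $Z$. In the circular case, every non-empty subset is called cofinal. If $Z$ is cofinal, each cut of $\Omega$ restricts to a cut of $Z$, and each point of $\Omega \setminus Z$ lies in a cut of $Z$. The points in a given cut $\kappa$ form a linearly ordered interval, possibly empty, and $\Omega$ is recovered from $Z$ by inserting these intervals. The left end of the interval is a cut of $\Omega$ canonically associated to $\kappa$.

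An \emph{ordered covering} is a covering space whose fibres are ordered sets, with the orders preserved by transport along paths. Over a connected base, this is the same as an action of the fundamental group on an ordered set. It has \emph{cyclic cut stabilisers} if, in these actions, the stabiliser of every cut is trivial or infinite cyclic.

\begin{thm}[Boyer--Rolfsen--Wiest {\cite[Theorem 1.1]{BRW}}]
\label{thm: brw}
The fundamental group of a compact, connected, orientable, irreducible $3$-manifold is left-orderable if it has a non-trivial homomorphism to a left-orderable group.
\end{thm}

The automorphism group of a linearly ordered set is left-orderable, so a non-trivial action on such a set suffices. If the manifold has boundary, it is a ball or has positive first Betti number, so its group is trivial or left-orderable.

\subsection{Sutured hierarchies}
We regard a \emph{sutured manifold} $(M,\gamma)$ as a compact oriented $3$-manifold with a multicurve $\gamma$ dividing $\partial M$ into surfaces $R_+$ and $R_-$. These have common boundary $\gamma$ and no closed components. We give $R_+$ the boundary orientation and $R_-$ the opposite one. A \emph{product} is a sutured manifold $(R \times I, \partial R \times \{\frac12\})$.

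A properly embedded compact oriented surface $\Sigma \subset M$ is \emph{good} if it has no closed components, $\partial\Sigma$ is transverse to $\gamma$, and every component of $\partial \Sigma$ meets $\gamma$. Cutting along $\Sigma$ gives a manifold $M'$ with two copies $\Sigma_\pm$ of $\Sigma$ in its boundary, where the positive normal points outwards along $\Sigma_+$. The \emph{decomposition} of $(M,\gamma)$ along $\Sigma$ is the sutured manifold $(M',\gamma')$ with
\begin{equation}
\label{eqn: decomposition}
R'_\pm = (R_\pm \text{ cut along } \partial \Sigma) \cup \Sigma_\pm .
\end{equation}
The union is taken along copies of the arcs $\partial\Sigma \cap R_\pm$ and respects orientations.

\begin{thm}[Gabai {\cite[Theorem 4.2]{Ga83}}, Juh\'asz {\cite[Lemma 4.5]{Ju08}}]
\label{thm: hierarchy}
Let $M_0$ be a knot exterior cut along a minimal genus Seifert surface $S$, and let $\gamma_0$ be the core of the annulus $\partial S \times I \subset \partial M_0$. There is a sequence of decompositions along good surfaces
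$$(M_0,\gamma_0) \rightsquigarrow (M_1,\gamma_1) \rightsquigarrow \cdots \rightsquigarrow (M_n,\gamma_n)$$
in which every $M_k$ is irreducible and $(M_n,\gamma_n)$ is a product.
\end{thm}

Gabai provides the hierarchy. Juh\'asz's lemma makes its surfaces good by pushing fingers of their boundaries across the sutures, which leaves the decompositions unchanged. See also \cite[Proposition 2.28]{Li}.

\subsection{Surgery in solid tori and $L$-space gluing}

\begin{thm}[Gabai \cite{Ga89}, Scharlemann \cite{Sch}]
\label{thm: solid torus}
Let $K$ be a knot in a solid torus which lies in no $3$-ball, and let $N$ be the result of a non-trivial surgery on $K$. Then $N$ is irreducible with incompressible boundary unless either $N$ is a solid torus and $K$ is a closed braid, or $K$ is cabled and the surgery is along the cabling slope.
\end{thm}

Floer homology is taken over $\bZ/2$. An $L$-space is a rational homology sphere, and its connected summands are $L$-spaces. For a compact, connected, orientable $3$-manifold $N$ bounded by a torus, let $\mathcal L(N) \subset \bQ P^1$ be the set of slopes whose fillings are $L$-spaces, and let $\mathcal L^\circ(N)$ be its interior. The \emph{longitude} of $N$ is the unique slope vanishing in $H_1(N;\bQ)$. It never belongs to $\mathcal L(N)$.

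\begin{thm}[Hanselman--Rasmussen--Watson {\cite[Theorem 1.14]{HRW}}]
\label{thm: hrw}
A union $N_1 \cup_T N_2$ along an incompressible torus $T = \partial N_1 = \partial N_2$ is an $L$-space if and only if every slope on $T$ lies in $\mathcal L^\circ(N_1) \cup \mathcal L^\circ(N_2)$.
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS05, OS11}]
\label{thm: signs}
No non-trivial knot has both a positive and a negative rational $L$-space surgery.
\end{thm}

Indeed, the former forces $\tau(K) = g(K)$ and the latter $\tau(K) = -g(K)$.

\section{Ordered coverings of knot exteriors}
\label{sec: coverings}

\subsection{Gluing ordered coverings}
The orders in the next lemma are either all linear or all circular. Its manifolds need not be connected.

\begin{lemma}
\label{lemma: gluing}
Let $M$ be obtained by cutting a compact oriented $3$-manifold $W$ along a properly embedded compact oriented surface $\Sigma$. Assume that $M$ is irreducible and that each component of the two copies $\Sigma_\pm$ of $\Sigma$ is $\pi_1$-injective in $M$. Let $E \to M$ and $Z \to \Sigma$ be ordered coverings, and let $j_\pm \colon Z \to E|_{\Sigma_\pm}$ be embeddings whose images are cofinal in every fibre.

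If $Z$ has cyclic cut stabilisers, then $E$ can be enlarged so that $j_- j_+^{-1}$ extends to an isomorphism $E|_{\Sigma_+} \to E|_{\Sigma_-}$. The enlarged covering therefore descends to an ordered covering of $W$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $E|_{\Sigma_+}$ outside $j_+(Z)$, lying over $p \in \Sigma$. We enlarge $E$, $Z$ and $j_\pm$, keeping the hypotheses, so that $x$ lies in the image of $j_+$.

Let $\Omega_\pm$ be the fibres of $E$ over the two copies $p_\pm$ of $p$. Put $C = \pi_1(\Sigma,p)$ and $A = \pi_1(M,p_-)$, so that $C \le A$. Regard the fibre $Z_p$ as a $C$-invariant subset of both $\Omega_+$ and $\Omega_-$. The point $x$ lies in a cut $\kappa$ of $Z_p$. Let $c$ generate the stabiliser of $\kappa$ in $C$. Then $c$ also fixes the cut $\kappa'$ of $\Omega_-$ canonically associated to $\kappa$.

By Theorem \ref{thm: brw}, $A$ has a left-invariant linear order. Form the linearly ordered $A$-set
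$$J = A \sqcup \{*\} \sqcup A^{\mathrm{op}},$$
consisting of $A$, then a fixed point, then $A$ with its order reversed. Each non-trivial element of $A$ raises some point of $J$, lowers another, and fixes a third. Insert a copy of $J$ into $\Omega_-$ at each cut in the orbit $A\kappa'$, and let $A$ act diagonally on the set $A\kappa' \times J$ of new points. This enlarges $E$ over the component of $M$ containing $p_-$, and the images of $j_\pm$ remain cofinal.

Within the interval of $\Omega_+$ lying in $\kappa$, the element $c$ raises, lowers or fixes $x$. Choose $y \in \{\kappa'\} \times J$ on which $c$ has the same effect. Then $x$ and $y$ have the same stabiliser in $C$, so $gx \mapsto gy$ extends the identity of $Z_p$ to a $C$-equivariant bijection
$$Z_p \cup Cx \longrightarrow Z_p \cup Cy .$$
The added points in a cut $g\kappa$ are the $gc^n x$ on one side and the $gc^n y$ on the other, $n \in \bZ$, and these are ordered alike. So the bijection preserves order. Take $Z_p \cup Cx$ as the new fibre of $Z$, and use the bijection to extend $j_-$. Each cut of the new fibre restricts to a cut of $Z_p$, so its stabiliser is a subgroup of a cyclic group. The hypotheses therefore persist.

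The same step works with the signs exchanged. Each step adds countably many components to $E|_{\Sigma_\pm}$, so we can arrange a sequence of steps in which every component that ever appears is eventually treated. In the union, $j_+$ and $j_-$ are both onto.
\end{proof}

\subsection{Marked surfaces}
\label{subsec: marked}
A \emph{marked surface} $(R,V)$ is a compact oriented surface without closed components, together with a finite set $V \subset \partial R$ meeting every boundary circle. The universal cover $\widetilde R$ of a component of $R$ becomes a closed disk when its ends are added. Hence the preimage $\widetilde V \subset \partial \widetilde R$ of $V$ is circularly ordered. The deck action on $\widetilde V$ defines a circularly ordered covering $Z(R,V) \to R$. Its fibre over $p$ is the set of homotopy classes of paths from $V$ to $p$, and the constant paths form a section over $V$.

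\begin{lemma}
\label{lemma: cyclic}
$Z(R,V)$ has cyclic cut stabilisers.
\end{lemma}

\begin{proof}
The cuts of $\widetilde V$ correspond to the components of its complement in the boundary of the disk. Each is either an arc of $\partial \widetilde R$ between consecutive marked points or a single end. The stabiliser of an arc fixes its initial point, so is trivial. The stabiliser of an end of a finitely generated free group is cyclic.
\end{proof}

Let $E \to R$ be a circularly ordered covering and $s$ a section over $V$. Transporting $s$ along paths gives a map $Z(R,V) \to E$. We say that $(E,s)$ \emph{fits} $R$ if this map is an order-preserving embedding. Fitting persists when $E$ is enlarged or marked points are forgotten. If $R$ lies in a $3$-manifold $M$ over which $E$ extends, fitting implies that the components of $R$ are $\pi_1$-injective in $M$, since the deck action on $\widetilde V$ is free.

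\begin{lemma}
\label{lemma: arcs}
Cut $R$ along disjoint properly embedded arcs with endpoints in $V$, and mark the pieces by the preimage of $V$. Then $(E,s)$ fits $R$ if and only if it fits every piece.
\end{lemma}

\begin{proof}
The pull-back of $E$ to $\widetilde R$ is trivial, so $s$ defines a map $\sigma$ from $\widetilde V$ to a single circularly ordered set. Fitting means that $\sigma$ is an embedding. Now $\widetilde R$ is a union of universal covers of pieces, glued along arcs in the pattern of a tree, and the order on $\widetilde V$ restricts to the order belonging to each of them. This proves necessity.

Conversely, let $D_1$ and $D_2$ be connected unions of these covers which meet in one arc. Name its endpoints $a,b$ so that the marked points of $D_1$ lie in the circular interval $[a,b]$ and those of $D_2$ in $[b,a]$. If $\sigma$ embeds both sets of marked points, it sends the first into $[\sigma(a),\sigma(b)]$ and the second into $[\sigma(b),\sigma(a)]$. Hence it embeds their union. Any three marked points lie in a finite connected union, so induction finishes the proof.
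\end{proof}

\subsection{An action in which the meridian fixes a point}

\begin{prop}
\label{prop: sutured}
Let $(M,\gamma)$ be a term of the sequence in Theorem \ref{thm: hierarchy}, and let $V \subset \gamma$ be a finite set meeting every component of $\gamma$. There is a circularly ordered covering $E \to M$, with a section $s$ over $V$, which fits both $R_+$ and $R_-$.
\end{prop}

\begin{proof}
We argue backwards along the sequence. For the product $R \times I$, pull back $Z(R,V)$ and its section.

Suppose that the claim holds for the decomposition $(M',\gamma')$ of $(M,\gamma)$ along $\Sigma$. We may assume that $V$ contains $V_\Sigma = \gamma \cap \partial\Sigma$. As $\Sigma$ is good, $(\Sigma,V_\Sigma)$ is a marked surface. Let $V' \subset \gamma'$ be the preimage of $V$, in which each $v \in V_\Sigma$ has two copies $v_\pm \in \Sigma_\pm$. Choose a covering $E' \to M'$ and a section $s'$ over $V'$ which fit $R'_\pm$.

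By (\ref{eqn: decomposition}) and Lemma \ref{lemma: arcs}, the pair $(E',s')$ fits $\Sigma_\pm$ and all the pieces into which $\partial \Sigma$ cuts $R_\pm$. In particular $\Sigma_\pm$ are $\pi_1$-injective, and $Z(\Sigma,V_\Sigma)$ embeds in $E'$ over both. Lemmas \ref{lemma: gluing} and \ref{lemma: cyclic} let us enlarge $E'$ and glue it to a covering $E \to M$, identifying $s'(v_+)$ with $s'(v_-)$ for each $v \in V_\Sigma$. Thus $s'$ descends to a section $s$ over $V$. The pair $(E,s)$ still fits the pieces of $R_\pm$, so it fits $R_\pm$ by Lemma \ref{lemma: arcs}.
\end{proof}

\begin{thm}
\label{thm: action}
The group of a non-trivial knot acts on a countable linearly ordered set so that the meridian fixes a point whose orbit under the longitude is cofinal.
\end{thm}

\begin{proof}
Let $X$ be the exterior and $S$ a Seifert surface of minimal genus $g \geq 1$. Choose a meridian $\mu$ meeting $\lambda = \partial S$ in a single point $v$. In $M_0$ it becomes an arc $\{v\} \times I$ crossing $\gamma_0$ once. Apply Proposition \ref{prop: sutured} with $V$ the crossing point, and extend the section along the arc. Since $R_\pm$ is $S_\pm$ with a collar attached, the result fits both copies of $(S,\{v\})$. Lemmas \ref{lemma: gluing} and \ref{lemma: cyclic} now give a circularly ordered covering of $X$ which has a section over $\mu$ and fits $S$. In other words, $G = \pi_1(X,v)$ acts on a circularly ordered set $\Omega$, the element $\mu$ fixes a point $x$, and the $\pi_1(S)$-orbit of $x$ is ordered like the lifts of $v$ to $\partial \widetilde S$.

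Choose a cut of $\Omega$ and unroll it to the lexicographically ordered set $\widetilde\Omega = \bZ \times \Omega$, with unit shift $z$. Every automorphism of $\Omega$ lifts to one of $\widetilde \Omega$ commuting with $z$, uniquely up to powers of $z$. The resulting central extension of $G$ splits because $H^2(G;\bZ) = 0$, so the action lifts. If $\tilde x$ lies over $x$, then $\mu \tilde x = z^k \tilde x$ for some $k$. After multiplying the lifted action by the homomorphism $G \to \langle z \rangle$ which sends $\mu$ to $z^{-k}$, we have $\mu\tilde x = \tilde x$.

As $\lambda$ is a product of commutators in $\pi_1(S)$, its action on the preimage of $\pi_1(S)x$ is independent of the choice of lifts, and depends only on the circularly ordered $\pi_1(S)$-set $\pi_1(S)x$. Give $S$ a hyperbolic metric with geodesic boundary. The outward perpendiculars at the lifts of $v$ embed this set equivariantly in $\partial \mathbb H^2$. For the lifted Fuchsian action, the translation number of $\partial S$ is $\pm\mathrm{area}(S)/2\pi = \pm(2g-1)$, by Gauss--Bonnet (see \cite[\S 3.3]{Ca}). This is non-zero, so $\langle\lambda\rangle\tilde x$ is cofinal in $\widetilde\Omega$.
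\end{proof}

\section{$LO$ and $NLS$ surgeries and JSJ graphs}
\label{sec: surgery}

\begin{thm}[Boyer--Gordon--Hu]
\label{thm: main}
Let $K$ be a knot, and let $T_1, T_2$ be disjoint essential tori in $X(K)$ such that $T_1 \cup T_2 \cup \partial X(K)$ bounds a connected submanifold. Then $K(r)$ is $LO$ and $NLS$ for every $r \in \bQ$, the cabling slope being excluded if $K$ is a cable knot.
\end{thm}

The two swallow-follow tori of a composite knot satisfy the hypothesis, and such a knot is not a cable. This gives a first application.

\begin{cor}[\cite{BGH2}]
\label{cor: composite}
If $K$ is composite, then $K(r)$ is $LO$ and $NLS$ for every $r \in \bQ$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $Y$ be the given submanifold. Then $X(K) = X_1 \cup_{T_1} Y \cup_{T_2} X_2$, where $X_i$ is the exterior of a non-trivial knot $K_i$ and its complementary solid torus $U_i \subset S^3$ contains $K$. Write $\mu,\lambda$ for the meridian and longitude of $K$, and $\mu_i,\lambda_i$ for those of $K_i$. Let $m_i$ be a copy of $\mu_i$ pushed into $X_i$, so that $w_i = \mathrm{lk}(K,m_i)$ is the winding number of $K$ in $U_i$. After relabelling, either $w_1 = 0$ or $w_1w_2 \neq 0$.

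By Alexander duality, linking numbers with $K, m_1, m_2$ identify $H_1(Y)$ with $\bZ^3$, and $\mu,\lambda_1,\lambda_2$ is the standard basis. The torus $T_2$ compresses in $U_1$ but not in $X_2$, so $\mu_2$ bounds a disk missing $X_1$. Hence $\mathrm{lk}(m_1,m_2) = 0$, and in $H_1(Y)$ we have
\begin{equation}
\label{eqn: homology}
\mu_i = w_i\mu, \qquad \lambda = w_1\lambda_1 + w_2\lambda_2 .
\end{equation}

Let $Y(r)$ be the $r$-filling of $Y$ along $\partial X(K)$. Then $N = Y(r) \cup X_2$ is the result of surgery on $K$ in $U_1$, and $K(r) = X_1 \cup N$. If $w_1w_2 \ne 0$, then (\ref{eqn: homology}) shows that both maps $H_1(T_i;\bQ) \to H_1(Y(r);\bQ)$ are isomorphisms. So both tori are incompressible in $Y(r)$, hence in $K(r)$, and $N$ is not a solid torus. If $w_1 = 0$, then $K$ is not a closed braid in $U_1$. In either case Theorem \ref{thm: solid torus} shows that $N$ is irreducible with incompressible boundary. Thus $K(r)$ is irreducible.

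\medskip
\noindent\emph{$K(r)$ is $LO$.}
Define a submanifold $Q \subset K(r)$ and a homomorphism $\varphi \colon H_1(Q) \to \bZ$ as follows.
\begin{itemize}
\item If $w_1w_2 \ne 0$, let $Q = Y(r)$ and send $\mu,\lambda_1,\lambda_2$ to $0,w_2,-w_1$.
\item If $w_1 = 0$, let $Q = N$, send $\mu,\lambda_1,\lambda_2$ to $0,1,0$, and extend by zero over $X_2$.
\end{itemize}
By (\ref{eqn: homology}), $\varphi$ is well defined and $\varphi(\mu_i) = 0 \neq \varphi(\lambda_i)$ for each $T_i \subset \partial Q$. The surface $\partial Q$ is incompressible in $K(r)$, so it cuts $K(r)$ into irreducible pieces.

Let $\pi_1(Q)$ act on $\bZ$ by translations through $\varphi$. For each $T_i \subset \partial Q$, take the action of $\pi_1(X_i)$ and the point $x_i$ given by Theorem \ref{thm: action}. Reverse its order if necessary, so that $\lambda_i$ raises $x_i$ exactly when $\varphi(\lambda_i) > 0$. The $\pi_1(T_i)$-orbits of $0 \in \bZ$ and of $x_i$ are then cofinal and isomorphic, and each of their cuts has stabiliser $\langle \mu_i \rangle$. Lemma \ref{lemma: gluing}, with $\Sigma = \partial Q$, gives an action of $\pi_1(K(r))$ on a linearly ordered set in which $\lambda_1$ acts non-trivially. By Theorem \ref{thm: brw}, $K(r)$ is $LO$.

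\medskip
\noindent\emph{$K(r)$ is $NLS$.}
Suppose that $X_1 \cup N$ is an $L$-space. Theorem \ref{thm: signs} gives $\mu_1 \notin \mathcal L^\circ(X_1)$, so $\mu_1 \in \mathcal L^\circ(N)$ by Theorem \ref{thm: hrw}. In particular $\mu_1$ is not the longitude of $N$. By (\ref{eqn: homology}) this excludes $w_1 = 0$, so $w_1w_2 \ne 0$.

The filling $N(s_1)$ is an $L$-space for all $s_1 \in \bQ$ with $|s_1|$ large, where slopes on $T_i$ are measured in the basis $\mu_i,\lambda_i$. Write $N(s_1) = N' \cup_{T_2} X_2$, and define $s_2$ by
$$w_1^2 s_1 + w_2^2 s_2 = r .$$
By (\ref{eqn: homology}),
$$r\mu + \lambda = w_1(s_1\mu_1 + \lambda_1) + w_2(s_2\mu_2 + \lambda_2) \quad \text{in } H_1(Y;\bQ),$$
so $s_2$ is the longitude of $N'$. If $T_2$ is incompressible in $N'$, then $s_2 \in \mathcal L(X_2)$ by Theorem \ref{thm: hrw}. If it is compressible, then $N'$ is the connected sum of a closed manifold and a solid torus with meridian $s_2$, so $K_2(s_2)$ is a connected summand of $N(s_1)$. Either way $K_2(s_2)$ is an $L$-space. Letting $s_1 \to \pm\infty$ produces $L$-space surgeries on $K_2$ of both signs, contrary to Theorem \ref{thm: signs}.
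\end{proof}

The \emph{JSJ graph} of $K$ is the tree dual to the JSJ tori of $X(K)$, rooted at the piece containing $\partial X(K)$. It is a \emph{rooted interval} if it is a path starting at the root.

\begin{cor}[\cite{BGH2}]
\label{cor: jsj}
If a satellite knot has a rational surgery which is an $L$-space, or one which is irreducible and not $LO$, then its JSJ graph is a rooted interval.
\end{cor}

\begin{proof}
Otherwise some vertex has two edges leading away from the root, and their tori satisfy the hypothesis of Theorem \ref{thm: main}. Only a cabling surgery can then fail to be $LO$ or $NLS$. But a cabling surgery is reducible, and a knot with one rational $L$-space surgery has infinitely many \cite{OS11}.
\end{proof}

\end{document}
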